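\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Theo}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\rann}{r.ann}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Links and localization in complete and filtered noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a clique of prime ideals in a complete semilocal noetherian ring is classically localizable if and only if it satisfies the second layer condition. We also show that the primes in a clique are incomparable in any ring with a noetherian filtration over a commutative base, and in particular in any noetherian connected graded algebra. Finally, we establish the density condition for two large classes of rings without assuming that any clique is localizable.
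\end{abstract}

\maketitle

Throughout, rings have an identity element, and `noetherian' on its own means left and right noetherian.

Links between prime ideals obstruct localization in a noetherian ring. Once they have been taken into account, what else can go wrong? Jategaonkar \cite[Chapter 7]{JAT} showed that a clique is classically localizable if it has three properties. Its primes should satisfy the second layer condition, they should be pairwise incomparable, and they should satisfy a form of infinite prime avoidance called the \textit{intersection condition}. The first property fails in rings as familiar as $U(\mathfrak{sl}_{2})$. The hope that it is the only real obstruction is the localization conjecture of the subject. The standard general result towards it is due to Warfield \cite{WAR} and Stafford \cite{STA}. They verify the intersection condition for algebras over an uncountable field, provided that the Goldie ranks along the clique are bounded.

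Vyas \cite{VYAS} recast links in homological terms and took up two related problems. One is whether linked primes can be comparable. The other is Jategaonkar's \textit{density condition}, which says that wild modules have wild second layers; Goodearl and Schofield \cite{GS} showed that it can fail. Vyas proved it for complete local Auslander regular algebras with finite dimensional residue ring, and for connected filtered algebras whose associated graded ring is commutative, noetherian and of finite global dimension. In both cases he assumed that every clique is localizable.

This paper treats all three problems for complete rings and for filtered rings. In \S 1 we show that completeness forces the intersection condition for every countable set of primes. In \S 2 we deduce the localization conjecture for complete rings. The following is part of Theorem \ref{loc}.

\begin{Theo}
Let $R$ be a complete semilocal noetherian ring. A clique in $R$ is classically localizable if and only if its members satisfy the left and right second layer conditions.
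\end{Theo}

Nothing is assumed about a ground field, the centre, Goldie ranks or the associated graded ring. The theorem applies to every Iwasawa algebra, for instance. It also settles the localizability question that Letzter and Wang \cite{LW} left open for $q$-commutative power series rings. For commutative complete local rings, countable prime avoidance is due to Burch \cite{BUR}, and the idea of proving it with Baire's theorem is due to Sharp and V\'amos \cite{SV}. In that setting the complement of a prime is open. The elements regular modulo a prime of Goldie rank greater than one have no evident reason to form an open set, and we use the Artin--Rees property to show that they form a residual one.

In \S 3 we turn to incomparability. It is known for rings with the second layer condition \cite[Corollary 14.5]{GW}, and for rings with a symmetric dimension function, such as a finite Gelfand--Kirillov dimension \cite{KL}. We need neither. The next result appears as Theorem \ref{inc}.

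\begin{Theo}
Let $R$ have a positive or a complete filtration such that $\gr R$ is noetherian and $\gr_{0}R$ is finitely generated on both sides over a commutative noetherian subring. Then distinct primes in a clique of $R$ are incomparable.
\end{Theo}

This covers all primes, graded or not, of all noetherian connected graded algebras. Those algebras are not known to have finite Gelfand--Kirillov dimension, and many other rings covered by the theorem have exponential growth. The proof compares Hilbert series as $t\to 1$. It rests on the argument by which Stephenson and Zhang \cite{SZ} bounded the growth of graded noetherian algebras.

In \S 4 we prove the density condition in the following cases (Theorems \ref{dens1} and \ref{dens2}).

\begin{Theo}
A noetherian ring $R$ satisfies the left and right density conditions if either:
\begin{itemize}
\item[a.)] $R$ has a positive filtration as in the previous theorem.
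\item[b.)] $R$ is a complete semilocal algebra of finite global dimension over a field, with radical $J$, such that $R/J$ and, on both sides, all the spaces $\Ext^{i}_{R}(R/J,R)$ are finite dimensional.
\end{itemize}
\end{Theo}

This contains both of the classes considered by Vyas and removes his localizability hypothesis. For algebras of finite Gelfand--Kirillov dimension, earlier results on density are due to Lenagan; see \cite[\S 5]{VYAS}.

We do not decide any of the three problems for arbitrary noetherian rings, nor incomparability for complete rings that have no noetherian associated graded ring. The recent counterexample of Fang and Bell \cite{FB} to Jacobson's conjecture shows how badly noetherian bimodules can behave over local rings that are not complete.

Modules are right modules unless we say otherwise. For a prime ideal $P$, the set of elements regular modulo $P$ is $C_{R}(P)$, the injective hull of a uniform right ideal of $R/P$ is $E_{P}$, and $\pt(E_{P})$ is the submodule of $E_{P}$ annihilated by $P$. A uniform module is \textit{tame} if its injective hull is some $E_{P}$, and \textit{wild} otherwise. We write $P\rightsquigarrow Q$ if there is an ideal $A$ with $PQ\subseteq A\subsetneq P\cap Q$ such that the \textit{linking bimodule} $(P\cap Q)/A$ is torsionfree as a left $R/P$-module and as a right $R/Q$-module. The \textit{cliques} are the connected components of the resulting graph.

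\section{The Intersection Condition}

\begin{Definition}
Let $X$ be a set of prime ideals of $R$, and put $C_{R}(X)=\bigcap_{P\in X}C_{R}(P)$. We say that $X$ satisfies the \textit{right intersection condition} if every right ideal that meets $C_{R}(P)$ for each $P\in X$ also meets $C_{R}(X)$.
\end{Definition}

An ideal $\fa$ of a right noetherian ring has the \textit{right Artin--Rees property} if, given finitely generated modules $N\leq M$ and an integer $n$, there is an $m$ with $N\cap M\fa^{m}\subseteq N\fa^{n}$. Suppose that this holds and that $R$ is $\fa$-adically complete, meaning $R=\varprojlim R/\fa^{n}$. Then $\fa$ lies in the Jacobson radical, and Nakayama's lemma gives $\bigcap_{n}M\fa^{n}=0$ for every finitely generated $M$. In particular, right ideals are closed.

A ring with Jacobson radical $J$ is \textit{complete semilocal} if $R/J$ is artinian and $R$ is $J$-adically complete. We begin with two known lemmas.

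\begin{Lemma}\label{AR}
The radical $J$ of a complete semilocal right noetherian ring has the right Artin--Rees property.
\end{Lemma}

\begin{proof}
Let $f\colon R^{r}\to R^{s}$ be a homomorphism, and let $x$ lie in the closure of its image. For each $n$, the solutions of $f(y)\equiv x$ modulo $J^{n}$ form a coset of a submodule of the finite length module $(R/J^{n})^{r}$. These cosets satisfy the Mittag-Leffler condition, so their inverse limit is not empty. Hence the image of $f$ is closed, and every finitely generated module is $J$-adically separated.

Given finitely generated modules $N\leq M$, the submodule $N/NJ^{n}$ of the separated module $M/NJ^{n}$ has finite length. It therefore meets $(M/NJ^{n})J^{m}$ trivially for large $m$.
\end{proof}

\begin{Lemma}\label{coset}
Let $S$ be a prime right Goldie ring, let $a\in S$, and let $E$ be an essential right ideal. Then $a+E$ contains a regular element.
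\end{Lemma}

\begin{proof}
Choose $b\in a+E$ with $\rann(b)$ minimal, and suppose that $b$ is not regular. Then $\rann(b)\neq 0$ and $bS$ is not essential, so $E$ contains a non-zero right ideal $U$ with $U\cap bS=0$. As $S$ is prime, some $u\in U$ has $u\cdot\rann(b)\neq 0$. Now $\rann(b+u)=\rann(b)\cap\rann(u)$ is smaller than $\rann(b)$, a contradiction.
\end{proof}

\begin{Theorem}\label{baire}
Let $R$ be a right noetherian ring that is complete with respect to an ideal $\fa$ with the right Artin--Rees property. Let $X$ be a countable set of prime ideals, and let $X_{0}$ consist of those members of $X$ that contain $\fa$. If $X_{0}$ satisfies the right intersection condition, then so does $X$.
\end{Theorem}

\begin{proof}
Let $I$ be a right ideal that meets $C_{R}(P)$ for each $P\in X$. Choose $c_{0}\in I\cap C_{R}(X_{0})$, taking $c_{0}=0$ if $X_{0}$ is empty, and put
$$\Omega=c_{0}+(I\cap\fa).$$
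This is a non-empty closed subset of $R$, so it is a complete metric space. It is contained in $I\cap C_{R}(X_{0})$. For $P\in X\setminus X_{0}$ and $n\geq 1$, let $\Omega(P,n)$ be the interior in $\Omega$ of the set
$$\{c\in\Omega\mid cu\in P\text{ implies }u\in P+\fa^{n},\text{ for all }u\in R\}.$$

We first show that $\Omega\cap C_{R}(P)\subseteq\Omega(P,n)$. Let $c\in\Omega\cap C_{R}(P)$ and $M=R/P$. The Artin--Rees property gives an $m$ with $cM\cap M\fa^{m}\subseteq cM\fa^{n}$. Left multiplication by $c$ is injective on $M$, so
$$cu\in P+\fa^{m}\quad\text{implies}\quad u\in P+\fa^{n}.$$
If $c'\in c+\fa^{m}$ and $c'u\in P$, then $cu\in P+\fa^{m}$, and so $u\in P+\fa^{n}$. Thus $c\in\Omega(P,n)$.

Next we show that $\Omega\cap C_{R}(P)$ is dense in $\Omega$. Let $c\in\Omega$ and $j\geq 1$. Since $\fa^{j}\not\subseteq P$, the ideal $\fa^{j}$ meets $C_{R}(P)$. So does $I$, and hence so does $I\fa^{j}$. The image of $I\fa^{j}$ in $R/P$ is therefore essential. By Lemma \ref{coset}, the subset $c+I\fa^{j}$ of $\Omega$ meets $C_{R}(P)$.

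The sets $\Omega(P,n)$ are thus a countable family of dense open subsets of $\Omega$. By Baire's theorem, some $c$ lies in all of them. If $P\in X\setminus X_{0}$ and $cu\in P$, then $u\in\bigcap_{n}(P+\fa^{n})=P$. An element of a prime right Goldie ring with zero right annihilator is regular, so $c\in C_{R}(P)$. Hence $c\in I\cap C_{R}(X)$.
\end{proof}

\begin{Corollary}\label{countable}
In a complete semilocal right noetherian ring, every countable set of prime ideals satisfies the right intersection condition.
\end{Corollary}

\begin{proof}
By Lemma \ref{AR} we may take $\fa=J$ in Theorem \ref{baire}. Then $X_{0}$ consists of finitely many primes $P_{1},\dots,P_{r}$ with artinian factor rings. If $I$ meets every $C_{R}(P_{i})$, then $I+P_{i}=R$ for all $i$, and so $I+P_{1}\cdots P_{r}=R$. Hence $I$ contains an element congruent to $1$ modulo every $P_{i}$.
\end{proof}

\section{Localizing at a Clique}

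A prime $P$ satisfies the \textit{right second layer condition} if every uniform submodule of $E_{P}/\pt(E_{P})$ is tame.

\begin{Definition}
A clique $X$ in a noetherian ring $R$ is \textit{classically localizable} if $C_{R}(X)$ is a left and right Ore set, and the localization $R_{X}$ has the following properties on both sides:
\begin{itemize}
\item[i.)] $R_{X}/PR_{X}$ is simple artinian for all $P\in X$.
\item[ii.)] Every primitive ideal of $R_{X}$ is $PR_{X}$ for some $P\in X$.
\item[iii.)] The injective hull of each simple $R_{X}$-module is the union of its socle series.
\end{itemize}
\end{Definition}

The passage from the intersection condition to localizability is Jategaonkar's \cite[Chapter 7]{JAT}. We go through it because we do not assume incomparability, nor the second layer condition outside $X$. We use the following part of his main lemma \cite[Theorem 12.1]{GW}: if $E_{Q}/\pt(E_{Q})$ contains a non-zero torsionfree $R/P$-module, then $P\rightsquigarrow Q$.

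\begin{Lemma}\label{layers}
Let $X$ be a clique in a noetherian ring $R$ whose members satisfy the right second layer condition. Let $M$ be a finitely generated submodule of $E_{P_{1}}\oplus\dots\oplus E_{P_{r}}$, where $P_{i}\in X$. Then $M$ has a finite series in which each factor is a torsionfree $R/P$-module for some $P\in X$.
\end{Lemma}

\begin{proof}
If $M\neq 0$, then $M_{1}=M\cap\bigoplus_{i}\pt(E_{P_{i}})$ is non-zero and has such a series. Each uniform submodule of $M/M_{1}$ embeds in some $E_{P_{i}}/\pt(E_{P_{i}})$. It is therefore tame, and its injective hull is $E_{P}$ for a prime $P\rightsquigarrow P_{i}$. So $M/M_{1}$ again satisfies the hypothesis. The process stops because $M$ is noetherian.
\end{proof}

\begin{Theorem}\label{loc}
Let $X$ be a clique in a noetherian ring $R$. Suppose that either:
\begin{itemize}
\item[a.)] $R$ is complete semilocal.
\item[b.)] $R$ is complete with respect to an ideal that has the left and right Artin--Rees properties and lies in no member of $X$.
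\end{itemize}
Then $X$ is classically localizable if and only if its members satisfy the left and right second layer conditions. In that case the members of $X$ are pairwise incomparable.
\end{Theorem}

\begin{proof}
Assume the second layer conditions. Cliques in noetherian rings are countable, by a theorem of Stafford \cite{STA}. So $X$ satisfies the left and right intersection conditions, by Corollary \ref{countable} or Theorem \ref{baire}. We will twice use the following observation. If a right ideal $I$ misses $C_{R}(P)$, then its image in $R/P$ is not essential, and so $\Hom_{R}(R/I,E_{P})\neq 0$.

Let $c\in C_{R}(X)$ and $r\in R$, and put $I=\{a\in R\mid ra\in cR\}$. By Lemma \ref{layers}, $c$ acts injectively on $E_{P}$ for each $P\in X$, so $\Hom_{R}(R/cR,E_{P})=0$. As $R/I$ embeds in $R/cR$, we also have $\Hom_{R}(R/I,E_{P})=0$. Thus $I$ meets every $C_{R}(P)$, and hence it meets $C_{R}(X)$. This is the right Ore condition, and the left one follows by symmetry. So $R_{X}$ exists and is noetherian. Each $E_{P}$ with $P\in X$ is injective and $C_{R}(X)$-torsionfree, and is therefore an injective $R_{X}$-module.

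Let $S$ be a simple $R_{X}$-module and let $0\neq s\in S$. The annihilator of $s$ in $R$ misses $C_{R}(X)$, so it misses $C_{R}(P)$ for some $P\in X$. There is then a non-zero map $sR\to E_{P}$, and it extends to an embedding of $R_{X}$-modules $S\to E_{P}$. The image lies in the essential $R_{X}$-submodule $\pt(E_{P})$. So $S$ has annihilator $PR_{X}$, which proves ii.).

For this $P$, the prime noetherian ring $R_{X}/PR_{X}$ has a torsionfree simple module, so it is artinian. Links between members of $X$ survive in $R_{X}$ \cite[Exercise 13H]{GW}. By Lenagan's theorem, if one of two linked primes has an artinian factor ring, then so does the other \cite[Exercise 13D]{GW}. Since $X$ is connected, i.) follows. Each $PR_{X}$ is now maximal, so the members of $X$ are incomparable. The injective hulls of the simple $R_{X}$-modules are the $E_{P}$, and localizing the series of Lemma \ref{layers} gives iii.). The same arguments apply on the left.

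Conversely, let $X$ be classically localizable and let $P\in X$. Then $E_{P}$ is the injective hull of the simple $R_{X}$-module $\pt(E_{P})$. By iii.), the $R_{X}$-module $E_{P}/\pt(E_{P})$ has an essential socle. By i.) and ii.), this socle is a direct sum of modules $\pt(E_{P'})$ with $P'\in X$. So every uniform $R$-submodule of $E_{P}/\pt(E_{P})$ is tame.
\end{proof}

\begin{Rem}
An ideal generated by a central element has the Artin--Rees property. So b.) applies, for any noetherian ring $S$, to each clique of $S[[x]]$ whose members do not contain $x$. As for a.), the $q$-commutative power series rings satisfy the second layer condition by \cite{LW}, so all of their cliques are classically localizable.
\end{Rem}

\section{Hilbert Series and Incomparability}

\begin{Definition}
Let $(F_{n}R)_{n\in\mathbb{Z}}$ be an exhaustive ascending filtration of a ring $R$. We call it \textit{admissible} if:
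\begin{itemize}
\item[i.)] It is \textit{positive}, meaning that $F_{-1}R=0$, or it is \textit{complete}, meaning that $F_{0}R=R=\varprojlim R/F_{-n}R$.
\item[ii.)] The ring $G=\gr R$ is noetherian.
\item[iii.)] $G_{0}$ is finitely generated on both sides over a commutative noetherian subring $C$.
\end{itemize}
\end{Definition}

The subring $C$ need not be central. In the complete case we reverse the sign of the grading, so that $G$ is always $\mathbb{N}$-graded. Each $G_{n}$ is finitely generated over $C$ on both sides.

We fix an admissible filtration for the rest of this section. Such filtrations are Zariskian, and we use the following standard facts \cite[Chapter II]{LVO}. The ring $R$ is noetherian. Every finitely generated module $M$ has a \textit{good} filtration $F_{n}M=\sum_{i=1}^{r}m_{i}F_{n-k_{i}}R$, and any two good filtrations lie within a bounded shift of each other. Submodules and factor modules inherit good filtrations. The $G$-module $\gr M$ is finitely generated, and it is non-zero if $M$ is. The next lemma is the usual proof that characteristic cycles are well defined.

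\begin{Lemma}\label{JH}
Let $F$ and $F'$ be good filtrations of a left or right module $M$. Then $\gr^{F}M$ and $\gr^{F'}M$ have finite series of graded submodules whose factors agree up to order and shifts of degree.
\end{Lemma}

\begin{proof}
The good filtration $(F_{n}+F'_{n+i})_{n}$ equals $F$ for $i\ll 0$, and it is a shift of $F'$ for $i\gg 0$. By Schreier refinement it is enough to compare consecutive values of $i$. So we may assume that $F_{n}\subseteq F'_{n}\subseteq F_{n+1}$ for all $n$. Put $K=\bigoplus F'_{n}/F_{n}$ and $L=\bigoplus F_{n+1}/F'_{n}$. Up to shifts, $\gr^{F}M$ has the submodule $K$ with quotient $L$, while $\gr^{F'}M$ has the submodule $L$ with quotient $K$.
\end{proof}

Fix an ordinal $d$. For a finitely generated right $C$-module $W$ of Krull dimension at most $d$, let
$$\ell(W)=\sum_{\Kdim C/\fp=d}\mathrm{length}_{C_{\fp}}(W_{\fp}).$$
This is finite, and it is additive on exact sequences. If $N=\bigoplus N_{n}$ has components of this kind, put $H_{N}(t)=\sum_{n}\ell(N_{n})t^{n}$. We always use the right action of $C$ here.

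For a proper graded ideal $\fa$ of $G$, let $d(G/\fa)=\Kdim C/(C\cap\fa)$. The series $H_{G/\fa}$ is defined when $d\geq d(G/\fa)$, and it has a non-zero constant term when $d=d(G/\fa)$. The following argument is that of Stephenson and Zhang \cite{SZ}, with $\ell$ in place of vector space dimension.

\begin{Lemma}\label{converge}
If $\bar G$ is a graded factor ring of $G$ with $d(\bar G)\leq d$, then $H_{\bar G}(t)$ converges for $0<t<1$.
\end{Lemma}

\begin{proof}
Put $a_{n}=\ell(\bar G_{n})$. If the lemma fails, then $a_{n}s^{n}$ is unbounded for some $0<s<1$. There are then infinitely many $l$ such that $a_{l}s^{l}>a_{m}s^{m}$ for all $m<l$. Among them choose $0<l_{1}<l_{2}<\cdots$ with $\sum_{i}s^{l_{i}}<1$. Then
$$\sum_{i<j}a_{l_{j}-l_{i}}\leq a_{l_{j}}\sum_{i<j}s^{l_{i}}<a_{l_{j}}.$$
So we can successively choose $x_{j}\in\bar G_{l_{j}}$ outside $\sum_{i<j}x_{i}\bar G$. This is impossible in a right noetherian ring.
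\end{proof}

For non-negative functions on $(0,1)$, we write $f\preceq g$ if $f$ is at most a constant multiple of $g$ near $t=1$, and $f\asymp g$ if $f\preceq g\preceq f$. The symbols $\sim$ and $o$ also refer to the limit $t\to 1$. A shift of degrees multiplies $H_{N}$ by a power of $t$, and so preserves it up to $\sim$. In particular, $H_{N}\preceq H_{\bar G}$ for every finitely generated graded $\bar G$-module $N$.

We next compare the two sides of a bimodule.

\begin{Lemma}\label{comm}
Let $V$ be a $C$-bimodule that is finitely generated on both sides. Its left and right Krull dimensions agree. If they are at most $d$, then there is a constant $\gamma$ with the following property. For every finitely generated right $C$-module $W$ of dimension at most $d$, the right $C$-modules $W\otimes_{C}V$ and $\Hom_{C}(V,W)$ are finitely generated of dimension at most $d$, and $\ell$ takes a value at most $\gamma\ell(W)$ on each.
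\end{Lemma}

\begin{proof}
Let $\Lambda$ be the commutative ring of endomorphisms of $V$ generated by the two actions of $C$, and let $s$ elements generate $V$ on each side. Then $\Lambda$ embeds in $V^{s}$, so it is a finite module over each of the two images of $C$. A finitely generated $\Lambda$-module is therefore finitely generated for either action, and its dimension for either action is its dimension over $\Lambda$. This proves the first statement.

If $\Kdim\Lambda\leq d$, then the two actions give two versions of $\ell$ on finitely generated $\Lambda$-modules. Each is a combination, with positive coefficients, of the lengths at the finitely many primes of $\Lambda$ of dimension $d$. So each is at most a constant multiple of the other. Finally, $W\otimes_{C}V$ and $\Hom_{C}(V,W)$ are $\Lambda$-modules. For the action of $C$ through $W$, they are respectively a quotient and a submodule of $W^{s}$. The action in the statement is the other one.
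\end{proof}

\begin{Proposition}\label{graded}
Let $N$ be a non-zero graded $G$-bimodule, finitely generated on both sides, with left annihilator $\fa$ and right annihilator $\fb$. Then $d(G/\fa)=d(G/\fb)$. Taking $d$ to be this ordinal, we have $H_{G/\fa}\asymp H_{N}\asymp H_{G/\fb}$.
\end{Proposition}

\begin{proof}
Let $V$ be a sum of finitely many homogeneous components of $N$ such that $GV=N=VG$. The left and right annihilators of $V$ in $C$ are $C\cap\fa$ and $C\cap\fb$. The first statement therefore follows from Lemma \ref{comm}.

As a right module, $N$ is finitely generated over $G/\fb$. Acting on a finite set of homogeneous left generators embeds $G/\fb$ in a finite sum of shifts of $N$. Hence $H_{N}\asymp H_{G/\fb}$.

The left action gives a surjection and an injection of right $C$-modules
$$(G/\fa)\otimes_{C}V\twoheadrightarrow N,\qquad G/\fa\hookrightarrow\Hom_{C}(V,N).$$
Since $V$ occupies finitely many degrees, Lemma \ref{comm} turns these into $H_{N}\preceq H_{G/\fa}$ and $H_{G/\fa}\preceq H_{N}$.
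\end{proof}

For a prime $P$ of $R$, put $d(P)=d(G/\gr P)$, and take $d=d(P)$. If $M$ is a finitely generated $R/P$-module, we write $H_{M}$ for $H_{\gr M}$. By Lemma \ref{JH}, this is independent of the good filtration up to $\sim$. Using induced filtrations, we see that $H_{M}\sim H_{M'}+H_{M/M'}$ whenever $M'\leq M$.

\begin{Lemma}\label{torsion}
Let $M$ be a finitely generated $R/P$-module. If $M$ is torsion, then $H_{M}=o(H_{R/P})$. Otherwise $H_{M}\asymp H_{R/P}$.
\end{Lemma}

\begin{proof}
Put $S=R/P$. We have $1\leq H_{S}(t)<\infty$ on $(0,1)$, by Lemma \ref{converge}. Let $c\in S$ be regular. For the induced filtrations, $H_{S}=H_{cS}+H_{S/cS}$. Also $H_{cS}\sim H_{S}$, because $cS\cong S$. Hence $H_{S/cS}=o(H_{S})$. A finitely generated torsion module is a quotient of a finite direct sum of modules $S/cS$, so the first statement follows. If $M$ is not torsion, then $S$ embeds in a finite direct sum of copies of $M$, and this gives the second.
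\end{proof}

\begin{Theorem}\label{inc}
Let $R$ be a ring with an admissible filtration, and let $P$ and $Q$ be primes in the same clique. Then $d(P)=d(Q)$ and $H_{R/P}\asymp H_{R/Q}$. Consequently, $P\subseteq Q$ implies $P=Q$.
\end{Theorem}

\begin{proof}
For the first statement we may assume that $P\rightsquigarrow Q$, with linking bimodule $B=(P\cap Q)/A$. The filtration that $B$ inherits from $R$ is good on both sides. So $N=\gr B$ is a non-zero graded bimodule, finitely generated on both sides. Let $\fa$ and $\fb$ be its left and right annihilators.

Clearly $\gr P\subseteq\fa$. Since $B$ is finitely generated on the right and has left annihilator $P$, the left module $R/P$ embeds in $B^{s}$ for some $s$. This gives $R/P$ a good filtration whose associated graded module is killed by $\fa$. By Lemma \ref{JH}, $G/\gr P$ has a finite series whose factors are killed by $\fa$. Thus $\fa^{m}\subseteq\gr P\subseteq\fa$ for some $m$.

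It follows that $d(P)=d(G/\fa)$. Moreover, the powers of $\fa$ give $G/\gr P$ a finite series whose factors are finitely generated right $G/\fa$-modules, the top factor being $G/\fa$. So $H_{R/P}\asymp H_{G/\fa}$. In the same way $d(Q)=d(G/\fb)$ and $H_{R/Q}\asymp H_{G/\fb}$. Proposition \ref{graded} now gives the first statement.

If $P\subsetneq Q$, then $R/Q$ is a torsion $R/P$-module. Lemma \ref{torsion} gives $H_{R/Q}=o(H_{R/P})$, so $P$ and $Q$ cannot lie in the same clique.
\end{proof}

\begin{Corollary}
Let $R$ be a noetherian $\mathbb{N}$-graded ring such that $R_{0}$ is commutative, or is a finite dimensional algebra over a field. Then distinct primes in a clique of $R$, graded or not, are incomparable.
\end{Corollary}

\begin{proof}
The filtration $F_{n}R=R_{0}\oplus\dots\oplus R_{n}$ is admissible.
\end{proof}

\begin{Rem}
Rings with an admissible filtration therefore satisfy the conditions (INC1) and (INC2) of \cite[\S 3]{VYAS}. In particular, the six equivalent statements of \cite[Corollary 3.8]{VYAS} hold at every prime of such a ring.
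\end{Rem}

\section{The Density Condition}

\begin{Definition}
Let $S_{1}$ and $S_{2}$ be prime noetherian rings. A \textit{bond} is a non-zero $(S_{1},S_{2})$-bimodule $B$ that is finitely generated and torsionfree on both sides. It satisfies the \textit{right density condition} if, for every essential right submodule $E$ of $B$, there is a regular element $c\in S_{1}$ with $cB\subseteq E$. A noetherian ring satisfies the right density condition if all of its linking bimodules do.
\end{Definition}

Equivalently, $\Hom_{S_{2}}(B,U)$ is a torsion $S_{1}$-module for every torsion $S_{2}$-module $U$. Jategaonkar showed that a noetherian ring satisfies the right density condition if and only if the second layer of a wild uniform module never contains a tame submodule; see \cite[\S 5]{VYAS}. The hypotheses of both theorems below are left-right symmetric, so we only argue on the right.

\begin{Theorem}\label{dens1}
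A ring $R$ with a positive admissible filtration satisfies the left and right density conditions.
\end{Theorem}

\begin{proof}
Let $B$ be a linking bimodule for $P\rightsquigarrow Q$, filtered as a subquotient of $R$, and take $d=d(P)=d(Q)$. Let $E$ be an essential right submodule of $B$. Then $I=\{a\in R\mid aB\subseteq E\}$ is a right ideal containing $P$.

Choose $m$ such that $V=F_{m}B$ generates $B$ on the right. As the filtration is positive, $C$ is a subring of $R$, and $V$ is a $C$-bimodule of dimension at most $d$, finitely generated on both sides. An element $a$ lies in $I$ exactly when $aV\subseteq E$. So left multiplication gives embeddings of right $C$-modules
$$F_{n}(R/I)\hookrightarrow\Hom_{C}\bigl(V,F_{n+m}(B/E)\bigr).$$
By Lemma \ref{comm}, $\ell(F_{n}(R/I))\leq\gamma\,\ell(F_{n+m}(B/E))$ for all $n$. Multiplying by $(1-t)t^{n}$ and summing, we get $H_{R/I}\leq\gamma t^{-m}H_{B/E}$.

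Now $B/E$ is a torsion $R/Q$-module, so $H_{B/E}=o(H_{R/Q})$ by Lemma \ref{torsion}. Theorem \ref{inc} then gives $H_{R/I}=o(H_{R/P})$. By Lemma \ref{torsion} again, $R/I$ is a torsion $R/P$-module. Thus $I$ meets $C_{R}(P)$.
\end{proof}

This count is not available for a complete filtration, where a filtered injection need not increase Hilbert series. We use a general criterion instead. It depends on the fact, familiar from Lenagan's work on noetherian bimodules, that an injective endomorphism of a module of finite length is bijective.

\begin{Lemma}\label{dual}
Let $B$ be an $(S_{1},S_{2})$-bond. If $N=\Hom_{S_{2}}(B,S_{2})$ is finitely generated as a right $S_{1}$-module, then $B$ satisfies the right density condition.
\end{Lemma}

\begin{proof}
Let $Q_{i}$ be the Goldie quotient ring of $S_{i}$, and put $V=B\otimes_{S_{2}}Q_{2}$. The regular elements of $S_{1}$ act injectively, and hence bijectively, on this $Q_{2}$-module of finite length. So $V$ is a $(Q_{1},Q_{2})$-bimodule, and $V^{*}=\Hom_{Q_{2}}(V,Q_{2})$ is a $(Q_{2},Q_{1})$-bimodule. Clearing denominators shows that $V^{*}=Q_{2}N$.

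The $(S_{2},Q_{1})$-sub-bimodule $NQ_{1}$ of $V^{*}$ has finite length over $Q_{1}$. The regular elements of $S_{2}$ act on it injectively, and hence bijectively. Therefore $NQ_{1}=V^{*}$.

Let $E$ be an essential right submodule of $B$. It generates the projective $Q_{2}$-module $V$. So there are $e_{1},\dots,e_{s}\in E$ and $\phi_{1},\dots,\phi_{s}\in V^{*}$ with $v=\sum_{i}e_{i}\phi_{i}(v)$ for all $v\in V$. Choose a regular $c\in S_{1}$ such that $\phi_{i}c\in N$ for all $i$. For every $b\in B$ we then have $cb=\sum_{i}e_{i}\,(\phi_{i}c)(b)\in E$.
\end{proof}

\begin{Theorem}\label{dens2}
Let $R$ be a complete semilocal noetherian algebra of finite global dimension over a field, with radical $J$. Suppose that $R/J$ is finite dimensional, and that $\Ext^{i}_{R}(R/J,R)$ is finite dimensional for all $i$, on both sides. Then $R$ satisfies the left and right density conditions.
\end{Theorem}

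\begin{proof}
Let $B$ be a linking bimodule for $P\rightsquigarrow Q$, and put $S=R/Q$. The left action on $B$ makes $Y=\RHom_{R}(B,S)$ a complex of right $R$-modules, with bounded cohomology. By Lemma \ref{dual}, it is enough to show that every $H^{i}(Y)$ is finitely generated.

Call a complex \textit{finite} if its total cohomology is finite dimensional, and let $T$ be the left module $R/J$. All finitely generated modules are perfect complexes. Hence
$$Y\otimes^{\mathbf{L}}_{R}T\cong\RHom_{R}(L,S),\quad\text{where }L=\RHom_{R^{\mathrm{op}}}(T,B)\cong\RHom_{R^{\mathrm{op}}}(T,R)\otimes^{\mathbf{L}}_{R}B.$$
The complex $\RHom_{R^{\mathrm{op}}}(T,R)$ is finite by hypothesis, and $B$ is perfect on the left, so $L$ is finite. By the hypothesis on the other side, $\RHom_{R}(L,R)$ is finite. So $\RHom_{R}(L,S)\cong S\otimes^{\mathbf{L}}_{R}\RHom_{R}(L,R)$ is finite. Thus $Y\otimes^{\mathbf{L}}_{R}T$ is finite.

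Suppose that $H^{j}(Y)$ is finitely generated for all $j>i$, and put $M=H^{i}(Y)$. Then $(\tau_{>i}Y)\otimes^{\mathbf{L}}_{R}T$ is finite, and hence so is $(\tau_{\leq i}Y)\otimes^{\mathbf{L}}_{R}T$. Its cohomology in degree $i$ is $M/MJ$, which is therefore finite dimensional.

The module $S$ is $J$-adically complete, by Lemma \ref{AR}. Resolving $B$ by finitely generated projective right modules, we find that the natural map
$$M\to\varprojlim\Ext^{i}_{R}(B,S/SJ^{n})$$
is bijective, and that the terms of this system are finite dimensional right $R$-modules. Choose a map $R^{r}\to M$ that is surjective modulo $MJ$. By Nakayama's lemma, $R^{r}$ and $M$ have the same image in each term. The Mittag-Leffler argument of Lemma \ref{AR} then shows that $R^{r}\to M$ is surjective. The result follows by descending induction on $i$.
\end{proof}

\begin{Corollary}
Let $R$ be a complete local Auslander regular algebra over a field, with $R/J$ finite dimensional. Then the second layer of a wild uniform $R$-module contains no tame submodule.
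\end{Corollary}

\begin{proof}
Let $g$ be the global dimension of $R$. For a finitely generated module $M$ on either side, $\Ext^{g}_{R}(M,R)$ has finite length \cite{LEV}, and its non-zero submodules have grade $g$ by the Auslander condition. On each side it is non-zero for some $M$. So the unique simple module on each side has grade $g$. It follows that $\Ext^{i}_{R}(R/J,R)$ vanishes for $i\neq g$ and has finite length for $i=g$. Theorem \ref{dens2} now applies.
\end{proof}

\end{document}
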